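# Power-law wash-out in $N_2$-dominated leptogenesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of an asymmetry produced in $N_2$ decays survives the interactions of the lightest right-handed neutrino $N_1$. The surviving fraction is usually taken to fall exponentially with the decay parameters $K_{1\alpha}$. This gives $K_{1\alpha}\lesssim5$ in the alignment case, and in general it calls for a weakly washed-out flavor. We show that both restrictions fail once the first-generation Yukawa interactions are given their finite rates. In the alignment case we derive upper and lower bounds which show that the wash-out follows a power law. The lower bound extends to helicity-resolved mode equations with quantum statistics and scatterings. For three flavors we give an explicit solution with an error bound. For $M_1\sim10^7$ GeV the limit on $K_{1\alpha}$ rises to at least $10^3$ with the standard inverse-decay rate, even if all three flavors are washed out with this strength. With the mode equations it rises to at least $10^2$.

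## 1 Introduction and conventions

In the type-I see-saw model, $CP$-violating decays of the right-handed neutrinos $N_i$ can generate the baryon asymmetry of the universe [1]. If the lightest state has $M_1\ll10^9$ GeV and the spectrum is hierarchical, its own $CP$ asymmetry is in general too small. The asymmetry must then come from $N_2$ decays [2], and it has to survive the later interactions of $N_1$. Their strength in flavor $\alpha$ is measured by

$$K_{1\alpha}=\frac{\Gamma(N_1\to l_\alpha\Phi)+\Gamma(N_1\to\bar l_\alpha\bar\Phi)}{H(T=M_1)} .\tag{1.1}$$

We use $z=M_1/T$ as time variable and denote $d/dz$ by a prime. The *survival factor* $\mathcal S$ is the ratio of the $B-L$ asymmetries after and before the $N_1$ stage.

The $N_1$ wash-out was computed with mode equations in [3]. Ref. [4] added scatterings with top quarks in the *alignment case*, where the asymmetry and the $N_1$ coupling lie in the same single flavor. It found that $N_2$ decays supply a lepton asymmetry of at most $1.7\times10^{-4}$, while $3.14\times10^{-8}$ is needed. The scenario therefore requires

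$$\mathcal S\gtrsim1.9\times10^{-4}.\tag{1.2}$$

This led to $K_{1\alpha}\lesssim5$, or $K_{1\alpha}\lesssim7$ with integrated equations and inverse decays only.

Flavor effects let the asymmetry escape in a flavor with small $K_{1\alpha}$ [5], and flavor coupling replaces the exponential wash-out factor by a matrix exponential [6]. This is still the description in use [7]. In it, $\mathcal S$ is exponentially small when all three $K_{1\alpha}$ are large. It rests on treating each Standard Model (SM) process as either in equilibrium or absent.

The idea that slow SM processes can protect an asymmetry is old. Right-handed electrons can shield a primordial asymmetry [8], and wash-in leptogenesis converts such spectator charges into $B-L$ [9]. The closest precursor of our work is Bento's scenario [10]. There, an asymmetry created during the thermal production of sterile neutrinos is slowly passed to right-handed quarks and leptons, which later protect $B-L$. Refs. [11, 12] found numerically that partially equilibrated spectators hide the early asymmetry in $N_1$ leptogenesis, and finite spectator rates were used for several benchmark points in [13]. Ref. [14] evolves the right-handed electron charge together with the lepton asymmetries. It starts from a primordial electron charge, and expects initial lepton asymmetries to be exponentially suppressed. Storage in new long-lived particles is studied in [15].

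In this paper we determine what this mechanism implies for the $N_1$ wash-out, with no new particles and no initial spectator charge. To our knowledge the bounds on $\mathcal S$, the power law and the resulting range of $K_{1\alpha}$ are new.

Section 2 presents the Boltzmann equations. Section 3 treats the alignment case and Section 4 the case of three flavors. In Section 5 we apply the results to $N_2$-dominated leptogenesis. The longer calculations are in the appendices. All our bounds are analytic, and no Boltzmann equation is integrated numerically.

## 2 Boltzmann equations with slow spectator processes

Below $T\sim10^9$ GeV all SM processes are fast except the Yukawa interactions of the first generation. Five charges then evolve slowly. Three of them are $X_\alpha=L_\alpha-B/3$. The other two, $s=(q_e,q_{u-d})$, are the right-handed electron number and the difference of the right-handed up and down quark numbers [9]. We measure charge densities in units of $T^3/6$ and chemical potentials in units of $T$.

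The processes that change these charges are driven by

$$m_\alpha=\mu_{l_\alpha}+\mu_\Phi,\qquad a_e=\mu_{e_R}-\mu_{l_e}+\mu_\Phi,\qquad a_q=\tfrac12(\mu_{u_R}-\mu_{d_R})-\mu_\Phi .$$

With $a=(a_e,a_q)$, the Boltzmann equations read

$$X_\alpha'=-K_{1\alpha}\,w(z)\,m_\alpha,\qquad s'=-Ea,\qquad E=\frac{\mathrm{diag}(T_e,T_q)}{M_1}.\tag{2.1}$$

The initial conditions are $X(0)=X^{\rm in}$ and $s(0)=0$. The fast processes fix the relation between potentials and charges, which is derived in Appendix A:

$$\begin{pmatrix}m\\a\end{pmatrix}=\begin{pmatrix}C&-J\\-J^T&\Xi\end{pmatrix}\begin{pmatrix}X\\s\end{pmatrix}=\frac1{2148}\left(\begin{array}{ccc|cc}1017&36&36&-795&-111\\36&844&128&276&-156\\36&128&844&276&-156\\\hline-795&276&276&3213&-135\\-111&-156&-156&-135&481\end{array}\right)\begin{pmatrix}X\\s\end{pmatrix}.\tag{2.2}$$

In the alignment case the other two $X_\beta$ stay zero, and we delete their rows and columns.

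The wash-out profile $w\ge0$ is arbitrary apart from $\omega(z)=\int_0^zw$ being bounded. Quantum statistics and scatterings only change this function, as long as the $N_1$ helicities are averaged over. For inverse decays with classical statistics one has [14]

$$w_{ID}(z)=\frac6{\pi^2}z^3\mathcal K_1(z),\qquad \omega(\infty)=\frac9\pi,\tag{2.3}$$

where $\mathcal K_1$ is the modified Bessel function. Setting $E=0$ gives the usual result,

$$X(\infty)=\exp\left[-\omega(\infty)\,\mathrm{diag}(K_{1\alpha})\,C\right]X^{\rm in}.\tag{2.4}$$

The right-handed electron equilibrates at $8.5\times10^4$ GeV [16], which corresponds to $\frac{711}{481}T_e$. The equilibration temperatures of the up and down Yukawa interactions are estimated to be about $1\times10^6$ and $4.5\times10^6$ GeV [17]. In our normalization $T_q$ is $\frac43$ of their sum. For numerical values we take

$$T_e=6\times10^4\ {\rm GeV},\qquad T_q=7\times10^6\ {\rm GeV}.\tag{2.5}$$

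It is useful to diagonalize the spectator sector. Let $R=C^{-1}J$ and $D=\Xi-J^TC^{-1}J$, so that $m=C(X-Rs)$ and $a=Ds-R^Tm$. The matrix $E^{1/2}DE^{1/2}$ is positive definite. We call its eigenvalues $\lambda_j$ and its orthonormal eigenvectors $\varphi_j$, and define

$$x=C^{1/2}X,\quad y=C^{-1/2}m,\quad \sigma_j=\varphi_j\cdot E^{-1/2}s,\quad g_j=C^{1/2}RE^{1/2}\varphi_j,\quad \nu=\sum_j|g_j|^2 .$$

Eq. (2.1) becomes

$$x'=-Ay,\qquad \sigma_j'=g_j\cdot y-\lambda_j\sigma_j,\qquad x=y+\sum_jg_j\sigma_j,\tag{2.6}$$

with $A(z)=w(z)A_0$ and $A_0=C^{1/2}\mathrm{diag}(K_{1\alpha})C^{1/2}$. Only the part $y$ of the asymmetry is exposed to $N_1$. It is passed to the spectators at a rate of at most $\nu$ and returns at the rates $\lambda_j$.

Finally, for $k\ge0$ we introduce

$$P_k(z)=e^{-k[\omega(\infty)-\omega(z)]}.\tag{2.7}$$

This is a cumulative probability distribution on $z\ge0$, with weight $P_k(0)$ at the origin. It describes the time at which the wash-out freezes out. Averages over it are written $\langle\cdot\rangle_k$.

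### Note on approximations

Eq. (2.1) is linear in the departure from equilibrium. We drop products of chemical potentials with the departure of the $N_1$ abundance from equilibrium. As in [4], we also omit the $N_1$ $CP$ asymmetry, whose contribution is additive.

We neglect the running of the couplings, and we use Eq. (2.2) from $z=0$. For the masses considered below, the epoch $T>10^9$ GeV corresponds to $z<0.03$.

Off-shell $\Delta L=2$ scatterings are omitted. Relative to inverse decays they are suppressed by the squared $N_1$ Yukawa coupling, $3.6\times10^{-10}K_{1\alpha}\,(M_1/10^7\,{\rm GeV})$. They do not matter for the values of $K_{1\alpha}$ used in Section 5.

These approximations define the kinetic equations. The bounds below are exact consequences of those equations.

## 3 Wash-out in the alignment case

Here $x$, $y$, $g_j$ and $C=C_{\alpha\alpha}$ are numbers. We write $K=K_{1\alpha}$ and $k=CK$, so that $A=kw$. We normalize $x(0)=y(0)=1$, so that $\mathcal S=x(\infty)$. With $r_j=g_j\sigma_j$ and $r=\sum_jr_j$, Eq. (2.6) reads

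$$y'=-(A+\nu)y+\sum_j\lambda_jr_j,\qquad r_j'=g_j^2y-\lambda_jr_j,\qquad x=y+r .\tag{3.1}$$

The stored asymmetry is therefore

$$r(z)=\int_0^zG(z-z')\,y(z')\,dz',\qquad G(z)=\sum_jg_j^2e^{-\lambda_jz}.\tag{3.2}$$

### A lower bound for arbitrary rates

For every profile $w$, every $M_1$ and every choice of $z_b>0$, we claim that

$$\boxed{\ \mathcal S\ \ge\ G(z_f)\int_0^{z_b}y\,dz,\qquad z_f=z_b+\int_{z_b}^\infty(z-z_b)\,A\,dz\ }\tag{3.3}$$

where

$$y(z)\ge e^{-\nu z-k\omega(z)}.\tag{3.4}$$

To see this, note that all couplings between different variables in Eq. (3.1) are non-negative. Write each equation in integral form, with its diagonal term as integrating factor, and iterate. Every term of the resulting series is non-negative, so $y\ge0$ and $r_j\ge0$. The first term of the series is the right-hand side of Eq. (3.4).

Next, the equation $x'=-A(x-r)$ is equivalent to $(P_kx)'=rP_k'$. Integrating from $z_b$ and using $x(z_b)\ge r(z_b)$ gives

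$$\mathcal S\ge P_k(z_b)\,r(z_b)+\int_{z_b}^\infty r\,dP_k=\langle r(\hat z)\rangle_k,\qquad \hat z=\max(z,z_b).\tag{3.5}$$

Since $G$ decreases, Eq. (3.2) implies $r(\hat z)\ge G(\hat z)\int_0^{z_b}y\,dz$. Since $G$ is also convex, Jensen's inequality gives $\langle G(\hat z)\rangle_k\ge G(\langle\hat z\rangle_k)$. Finally, $1-P_k(z)\le\int_z^\infty A$, and hence

$$\langle\hat z\rangle_k=z_b+\int_{z_b}^\infty(1-P_k)\,dz\le z_f .\tag{3.6}$$

This proves Eq. (3.3).

The bound has a simple meaning. The spectators are filled before the wash-out starts, and they then leak at their own rates until it ends. The strength of the wash-out at intermediate times does not enter. Moreover, only upper limits on $w$ are needed to evaluate the bound.

### The power law

Suppose that, up to positive factors bounded above and below independently of $K$,

$$w\asymp z^n\quad(z\le1),\qquad w\asymp z^{5/2}e^{-z}\quad(z\ge1),\tag{3.7}$$

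with $n\ge0$. Inverse decays have $n=2$, and helicity-averaged scatterings have $n=0$. Let $\lambda_-$ be the smallest $\lambda_j$ with $g_j\ne0$. Then, at fixed $M_1$ and for large $K$,

$$\boxed{\ \mathcal S\asymp K^{-1/(n+1)}\left(K\ln^{5/2}K\right)^{-\lambda_-}\ }\tag{3.8}$$

For the lower bound, set $z_K=K^{-1/(n+1)}$. Let $z_b$ be the larger solution of $Kz_b^{5/2}e^{-z_b}=L$, with $L$ a constant. Then $k\omega(z_K)$ is bounded, so Eq. (3.4) gives $\int_0^{z_b}y\,dz\ge{\rm const}\cdot z_K$. Also $z_f=z_b+O(1)$. Eq. (3.3) yields $\mathcal S\ge{\rm const}\cdot z_Ke^{-\lambda_-z_b}$, which is Eq. (3.8) because $z_b\sim\ln K$. The matching upper bound is proved in Appendix B.

Table 1 lists the rates. For $M_1\gtrsim10^6$ GeV one has $\lambda_-<0.1$, so inverse decays reduce the asymmetry only slightly faster than $K^{-1/3}$.

| flavor | $C$ | $\lambda_1$ | $g_1^2$ | $\lambda_2$ | $g_2^2$ |
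|---|---|---|---|---|---|
| $e$ | 0.4735 | 0.0693 | 0.0198 | 1.531 | 0.0370 |
| $\mu$ or $\tau$ | 0.3929 | 0.0868 | 0.00199 | 1.474 | 0.0945 |

**Table 1.** Spectator modes in the alignment case, from Eqs. (2.2) and (2.5). The last four columns are in units of $10^6\,{\rm GeV}/M_1$. Mode 1 is mostly $q_e$, and mode 2 is mostly $q_{u-d}$.

### Mode equations with helicities

The value $n=0$ suggests that scatterings cost a further factor $K^{-2/3}$. We now show that this is an artifact of the helicity average. At $T\gg M_1$, scatterings mostly move lepton number into the helicity asymmetry of $N_1$ without destroying it [12, 18].

Let $d_p$ be half the difference of the two helicity distributions at momentum $pT$, in units of $X^{\rm in}$. We take $d_p(0)=0$. Let $\chi_p(z)=f^{\rm eq}_{N_1}(1-f^{\rm eq}_{N_1})$, with the Fermi–Dirac distribution, and write $\int_p=\frac6{\pi^2}\int p^2dp$. Then $\chi_p(z)\le\chi_p(0)$ and $\int_p\chi_p(0)=1$. The linearized mode equations are [18]

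$$x'=-Ay+\int_p(\gamma_+-\gamma_-)\,d_p,\qquad d_p'=(\gamma_+-\gamma_-)\,C\chi_p\,y-(\gamma_++\gamma_-)\,d_p,\tag{3.9}$$

with $A=C\int_p(\gamma_++\gamma_-)\chi_p$. Eq. (3.2) and the relation $x=y+r$ are unchanged.

The rates $\gamma_+(p,z)$ and $\gamma_-(p,z)$ respectively conserve and violate the sum of lepton number and $N_1$ helicity. They may contain all decays, scatterings and statistical factors. We assume only that

$$\gamma_+\ge\gamma_-\ge0,\qquad \int_p\gamma_-\,\chi_p(0)\le bKz^2\quad\text{for }z\le1 .\tag{3.10}$$

For decays the first condition holds because $\gamma_+$ gives more weight to energetic leptons, for which the factor $1-f_l+f_\Phi$ is larger. The second expresses that the violation is due to the Majorana mass. Classical inverse decays give $b\simeq3/\pi^2\simeq0.3$.

Under these assumptions Eq. (3.3) still holds, and Eq. (3.4) can be replaced by

$$\int_0^{z_b}y\,dz\ge\frac34(1-C)\,z_*-\frac\nu2z_*^2,\qquad z_*=\left[\frac{3(1-C)}{4bk}\right]^{1/3},\tag{3.11}$$

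provided $z_*\le\min(1,z_b)$.

Indeed, all couplings between $y$, $r_j$ and $d_p$ are again non-negative, so these variables are non-negative. Thus $x'\ge-A(x-r)$, which is all that Eq. (3.5) requires. The total charge $Q=y+r+\int_pd_p$ obeys

$$Q'=-2\int_p\gamma_-\,(C\chi_py+d_p)\le0 .\tag{3.12}$$

It follows that $y\le1$, and hence $r\le\nu z$. Eq. (3.9) then gives $d_p'\le(\gamma_+-\gamma_-)[C\chi_p(0)-d_p]$, so $d_p\le C\chi_p(0)$ and $\int_pd_p\le C$. Inserting these bounds in Eq. (3.12) gives $Q'\ge-4bkz^2$ for $z\le1$. Therefore

$$y\ge1-C-\nu z-\tfrac43bkz^3 ,$$

and integration up to $z_*$ proves Eq. (3.11).

The rate $\gamma_+$ has dropped out, because the $N_1$ modes can hold at most a fraction $C<1/2$ of the asymmetry. With the large-$z$ behavior of Eq. (3.7), the lower bound in Eq. (3.8) thus holds with $n=2$, however fast the lepton-number-conserving scatterings are at early times.

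## 4 Wash-out in three flavors

We return to Eq. (2.6) with arbitrary $K_{1\alpha}$ and $X^{\rm in}$. The couplings now have both signs, so we solve the equations approximately and bound the error.

Let $k_i$ and $e_i$ be the eigenvalues and orthonormal eigenvectors of $A_0$. Let $k_\pm$ be the largest and smallest $k_i$, and $\lambda_+$ the largest $\lambda_j$. Integrating $x'=-A(x-\sum_jg_j\sigma_j)$ along $e_i$ gives the exact relation

$$e_i\cdot x(\infty)=e^{-k_i\omega(\infty)}\,e_i\cdot x^{\rm in}+\sum_j(e_i\cdot g_j)\,\langle\sigma_j\rangle_{k_i}.\tag{4.1}$$

We evaluate $\sigma_j$ with $y$ replaced by $y_0=e^{-A_0\omega(z)}x^{\rm in}$. This gives

$$e_i\cdot x(\infty)=e^{-k_i\omega(\infty)}\,e_i\cdot x^{\rm in}+\sum_{j,l}(e_i\cdot g_j)(g_j\cdot e_l)(e_l\cdot x^{\rm in})\,F(k_i,k_l,\lambda_j)+e_i\cdot\delta x,\tag{4.2}$$

$$F(k,k',\lambda)=\Big\langle\int_0^zdz'\,e^{-\lambda(z-z')-k'\omega(z')}\Big\rangle_k .$$

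The first term is the standard result (2.4). The second is not exponentially small. For inverse decays it is of order $\nu\,k^{-1/3}e^{-\lambda z_f}$. In Appendix C we prove that the remainder satisfies

$$|\delta x|\le\nu\,|x^{\rm in}|\,\langle\Delta\rangle_{k_+},\qquad \Delta(z)=\nu I_1(z)+(1+\nu z)\left[\cosh\big(\sqrt{\nu\lambda_+}\,z\big)-1\right]I_0(z),\tag{4.3}$$

where $I_n(z)=\int_0^zz'^{\,n}e^{-k_-\omega(z')}dz'$. The remainder is thus of second order in $\nu$.

The origin of the second term is easy to trace. While the wash-out is in equilibrium in all flavors, it enforces $X=Rs$. This means $\sum_\alpha X_\alpha=\frac3{17}q_e+\frac7{17}q_{u-d}$, which is the wash-in relation of [9]. Here the charges $q_e$ and $q_{u-d}$ are supplied by the $N_2$ asymmetry itself. The last column of Eq. (2.2) shows that all three flavors feed $q_{u-d}$ with the same sign.

As an example, take $M_1=3\times10^7$ GeV, $w=w_{ID}$, an initial asymmetry in the $\mu$ or $\tau$ flavor, and $K_{1e}=K_{1\mu}=K_{1\tau}=K$. Including the remainder, Appendix D gives

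$$\boxed{\ \mathcal S\ge4.7\times10^{-3}\,K^{-1/3}\qquad\text{for }10^2\le K\le10^3\ }\tag{4.4}$$

At $K=100$ this is $\mathcal S\ge1.0\times10^{-3}$, whereas Eq. (2.4) gives less than $10^{-50}$.

## 5 Consequences for $N_2$-dominated leptogenesis

Following [4], we treat the decay parameters and the $N_2$ asymmetry as independent. Table 2 lists the bound (3.3) for two cases.

- **Case ID** uses the inverse-decay rate (2.3).
- **Case M** covers all mode equations (3.9) that satisfy Eq. (3.10) with $b=1/2$ and have $w\le2w_{ID}$ for $z\ge8$. The latter condition is generous, since corrections to the inverse-decay rate are small in the non-relativistic regime [19]. For other values of $b$ the entries scale approximately as $b^{-1/3}$.

| Case | flavor | $M_1$/GeV | $K_{1\alpha}=10$ | $K_{1\alpha}=10^2$ | $K_{1\alpha}=10^3$ |
|---|---|---|---|---|---|
| ID | $e$ | $10^6$ | $9.8\times10^{-3}$ | $3.7\times10^{-3}$ | $1.4\times10^{-3}$ |
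| ID | $e$ | $10^7$ | $2.6\times10^{-3}$ | $1.0\times10^{-3}$ | $4.3\times10^{-4}$ |
| ID | $\mu,\tau$ | $10^7$ | $2.8\times10^{-3}$ | $8.9\times10^{-4}$ | $2.8\times10^{-4}$ |
| ID | $\mu,\tau$ | $3\times10^7$ | $2.0\times10^{-3}$ | $8.4\times10^{-4}$ | $3.4\times10^{-4}$ |
| M | $e$ | $10^6$ | $2.1\times10^{-3}$ | $8.5\times10^{-4}$ | $3.2\times10^{-4}$ |
| M | $\mu,\tau$ | $10^7$ | $7.3\times10^{-4}$ | $2.3\times10^{-4}$ | $7.4\times10^{-5}$ |
| Eq. (2.4) | $\mu,\tau$ | – | $10^{-5}$ | $10^{-49}$ | $10^{-489}$ |

**Table 2.** Lower bounds on $\mathcal S$ in the alignment case. Each bound also holds for all smaller $K_{1\alpha}$. The last row gives the order of magnitude of the exponential result.

We compare these values with the requirement (1.2) at $M_1=10^7$ GeV, the mass used in [4]. With inverse decays, the limit $K_{1\alpha}\lesssim7$ is replaced by an allowed range that extends to at least $10^3$. With mode equations and scatterings, the limit $K_{1\alpha}\lesssim5$ is replaced by a range that extends to at least $10^2$ in the $\mu$ and $\tau$ flavors. For the electron flavor at $M_1=10^6$ GeV, even $K_{1e}=10^3$ is allowed in Case M.

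Eq. (4.4) shows in addition that no weakly washed-out flavor is needed. With all three $K_{1\alpha}=100$, an initial lepton asymmetry of $3.2\times10^{-5}$ suffices. This is a factor of five below the maximum found in [4].

The quark rate $T_q$ is only an estimate, but it enters solely through $T_q/M_1$. The third and fourth rows of Table 2 show that the bounds change little when this ratio changes by a factor of three.

The new region does need an efficient $N_2$ stage. At $M_1=10^7$ GeV our bounds guarantee success for $K_{1\alpha}\ge10$ only if the initial asymmetry is about $10^{-5}$ or larger. The effect also depends on $M_1$. For $M_1\lesssim T_e$ the power law is steep, and at large $M_1$ the stored charge falls as $1/M_1$. For $M_1\gtrsim10^9$ GeV the second-generation charges have to be added to Eq. (2.1).

None of the derivations uses the origin of $X^{\rm in}$. The same bounds therefore limit how well $N_1$ can erase any pre-existing asymmetry.

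## 6 Conclusions

In this paper we studied the $N_1$ wash-out with finite rates for the first-generation Yukawa interactions. In the alignment case the survival factor obeys the lower bound (3.3) for any wash-out rate. At large $K_{1\alpha}$ it follows the power law (3.8) in place of an exponential. The lower bound carries over to helicity-resolved mode equations, where it is insensitive to early lepton-number-conserving scatterings. For three flavors, with helicity-averaged rates, Eqs. (4.2) and (4.3) give the final asymmetry with a controlled error.

For $M_1\sim10^7$ GeV, about $10^{-3}$ of the asymmetry survives inverse decays with $K_{1\alpha}=100$, even if they act in every flavor. The limit $K_{1\alpha}\lesssim5$ is relaxed by a factor of at least twenty, and $N_2$-dominated leptogenesis remains possible with strong $N_1$ wash-out in all three flavors.

## Appendices

### A Chemical potentials

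Let $\mu_Q$ be the average potential of the three quark doublets, and let $\mu_-=\frac12(\mu_{u_R}-\mu_{d_R})$. Strong sphalerons and the fast Yukawa interactions give $\mu_{u_R}+\mu_{d_R}=2\mu_{Q_1}$. The up and down Yukawa interactions are therefore driven by $+a_q$ and $-a_q$, and their effects on $q_{u-d}$ add.

The charges are

$$B=12\mu_Q,\quad L_e=2\mu_{l_e}+\mu_{e_R},\quad L_{\mu,\tau}=3\mu_{l_{\mu,\tau}}-\mu_\Phi,\quad q_e=\mu_{e_R},\quad q_{u-d}=6\mu_- .$$

Weak sphalerons and hypercharge neutrality require

$$9\mu_Q+\sum_\alpha\mu_{l_\alpha}=0,\qquad 6\mu_Q+3\mu_-+10\mu_\Phi-\sum_\alpha\mu_{l_\alpha}-\mu_{e_R}-\mu_{l_\mu}-\mu_{l_\tau}=0 .$$

We substitute $\mu_{l_\alpha}=m_\alpha-\mu_\Phi$, $\mu_{e_R}=a_e+m_e-2\mu_\Phi$ and $\mu_-=a_q+\mu_\Phi$. This gives $22\mu_\Phi=\frac83\sum_\alpha m_\alpha+a_e-3a_q$, and then

$$\begin{pmatrix}X\\s\end{pmatrix}=\frac1{99}\begin{pmatrix}277&-20&-20&75&72\\-20&277&-20&-24&72\\-20&-20&277&-24&72\\75&-24&-24&90&27\\72&72&72&27&513\end{pmatrix}\begin{pmatrix}m\\a\end{pmatrix}.$$

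This matrix is positive definite, and its inverse is Eq. (2.2). For three flavors one finds

$$R=\frac1{51}\begin{pmatrix}41&5\\-16&8\\-16&8\end{pmatrix},\qquad D=\frac1{51}\begin{pmatrix}57&-3\\-3&10\end{pmatrix}.$$

As a check, the column sums of $R$ are the coefficients $\frac3{17}$ and $\frac7{17}$ of [9]. Imposing $a_q=0$ reproduces the coefficients $\frac{711}{481}$, $\frac5{13}$ and $\frac4{37}$ of [14, 16].

### B Upper bound in the alignment case

We use $z_K$ and $z_b$ as defined below Eq. (3.8). The letter $c$ denotes positive constants independent of $K$ and $L$. Define

$$\theta(z)=e^{-\int_z^{z_b}(A-\lambda_-)}+\nu\int_z^{z_b}dz'\,e^{-\int_z^{z'}(A-\lambda_-)},$$

which satisfies $\theta'=(A-\lambda_-)\theta-\nu$ and $\theta(z_b)=1$. For $\Psi=e^{\lambda_-z}(\theta y+r)$, Eq. (3.1) gives

$$\Psi'=e^{\lambda_-z}\Big[-\nu\theta y+\sum_j(\lambda_--\lambda_j+\theta\lambda_j)\,r_j\Big]\le\lambda_+\theta\,\Psi .$$

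Since $x$ decreases, it follows that

$$\mathcal S\le x(z_b)\le e^{-\lambda_-z_b}\,\theta(0)\exp\Big(\lambda_+\int_0^{z_b}\theta\,dz\Big).\tag{B.1}$$

It remains to show that $\theta(0)=O(z_K)$ and that the integral is bounded.

On $[z_K,1]$, Eq. (3.7) gives $A\ge c/z_K$. On $[1,z_b]$ it gives

$$A\ge cL\,(z/z_b)^{5/2}e^{z_b-z}\ge c'L\,e^{(z_b-z)/2},$$

where we used $z_b/z\le1+z_b-z$. On $[z_K,z_b]$ we thus have

$$A\ge\bar A(z)=c\,\min\left(z_K^{-1},\,Le^{(z_b-z)/2}\right),$$

and $\bar A$ is non-increasing. We fix $L$ so large that $\bar A\ge2\lambda_-$ for large $K$. Then $\int_z^{z'}(A-\lambda_-)\ge\frac12\bar A(z')(z'-z)$ on this interval, and

$$\int_{z_K}^{z_b}\theta\,dz\le\frac2{\bar A(z_b)}+2\nu\int_{z_K}^{z_b}\frac{dz'}{\bar A(z')}=O(1)+O(z_Kz_b)=O(1).$$

In $\theta(z_K)$, the range $z'\le1$ contributes $O(z_K)$. All other terms contain the factor $\exp(-\frac12\int_{z_K}^1A)\le e^{-cK}$ and sum to $O(z_be^{-cK})$. For $z\le z_K$ we therefore have

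$$\theta(z)\le e^{\lambda_-z_K}\left[\theta(z_K)+\nu z_K\right]=O(z_K).$$

Eq. (B.1) now gives $\mathcal S\le{\rm const}\cdot z_Ke^{-\lambda_-z_b}$, which completes the proof of Eq. (3.8).

### C Error bound for three flavors

We normalize $|x^{\rm in}|=1$ and set $v=e^{-k_-\omega}$ and $Y(z)=\int_0^z|y|$. Eq. (2.6) gives $|\sigma_j|\le|g_j|Y$ and

$$y'=-\Big(A+\sum_jg_jg_j^T\Big)y+\sum_j\lambda_jg_j\sigma_j .\tag{C.1}$$

The matrix in brackets is symmetric and bounded below by $k_-w$. The last term has norm at most $\nu\lambda_+Y$. Hence

$$|y|\le v+\epsilon,\qquad \epsilon(z)=\nu\lambda_+\int_0^zY .$$

Integrating once gives $Y(z)\le I_0(z)+\nu\lambda_+\int_0^z(z-z')Y(z')\,dz'$. As $I_0$ increases, iteration yields $Y(z')\le I_0(z)\cosh(\sqrt{\nu\lambda_+}\,z')$ for $z'\le z$. Consequently

$$\int_0^z\epsilon\le I_0(z)\left[\cosh\big(\sqrt{\nu\lambda_+}\,z\big)-1\right].$$

Subtracting $y_0'=-Ay_0$ from Eq. (C.1), and using that $\epsilon$ increases, we obtain

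$$|y-y_0|\le\int_0^zdz'\,\frac{v(z)}{v(z')}\left[\nu(v+\epsilon)+\nu\lambda_+Y\right](z')\le\nu z\,v(z)+(1+\nu z)\,\epsilon(z).$$

Thus $\int_0^z|y-y_0|\le\Delta(z)$, and replacing $y$ by $y_0$ changes $\sigma_j$ by at most $|g_j|\Delta$. Since $\Delta$ increases and $P_{k_i}\ge P_{k_+}$, we have $\langle\Delta\rangle_{k_i}\le\langle\Delta\rangle_{k_+}$. In Eq. (4.1), mode $j$ therefore contributes an error vector of length at most $|g_j|^2\langle\Delta\rangle_{k_+}$. Summing over $j$ gives Eq. (4.3).

### D Evaluation of the bounds

**Alignment case.** The function $z\mathcal K_1(z)$ decreases from 1. For $w_{ID}$ this gives $k\omega\le(z/z_0)^3$, with $z_0=(\pi^2/2k)^{1/3}$. For $z_b\ge2z_0$, Eq. (3.4) then implies

$$\int_0^{z_b}y\,dz\ge z_0\,(0.89-0.46\,\nu z_0).$$

At large $z$ we use $\mathcal K_1(z)\le\sqrt{\pi/2z}\,e^{-z}(1+3/8z)$. For $z\ge z_b$ it gives

$$w_{ID}(z)\le\hat w\,e^{-\zeta(z-z_b)},\qquad \hat w=0.762\,z_b^{5/2}e^{-z_b}\Big(1+\frac3{8z_b}\Big),\qquad \zeta=1-\frac5{2z_b}.\tag{D.1}$$

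Hence $z_f\le z_b+k\hat w/\zeta^2$ in Case ID, and the last term is doubled in Case M. Using $k\le K/2$, we find for $K=10,\ 10^2,\ 10^3$:

- Case ID: $z_b=7,\ 10,\ 13$ gives $z_f\le8.2,\ 11.1,\ 13.9$.
- Case M: $z_b=8,\ 11,\ 14$ gives $z_f\le9.1,\ 11.9,\ 14.8$.

Together with Table 1 and Eq. (3.11), these values give Table 2.

**Three flavors.** For equal $K_{1\alpha}$, the combination $X_\mu-X_\tau$ decouples and does not contribute to $B-L$. We may therefore take $X^{\rm in}=(0,\frac12,\frac12)$ and work in the $\mu$–$\tau$ symmetric plane. There $k_+=0.4889K$ and $k_-=0.4371K$. The survival factor is $\mathcal S=u\cdot x(\infty)$, with $u=C^{-1/2}(1,1,1)^T$. In the eigenbasis of $A_0$,

$$u=(2.302,\,0.967),\qquad x^{\rm in}=(0.270,\,0.392),$$

$$g_1=(0.0848,\,-0.1245)/\sqrt{30},\qquad g_2=(0.3736,\,0.2353)/\sqrt{30}.$$

Furthermore $\lambda_+=\lambda_2=0.0458$, $\nu=7.26\times10^{-3}$ and $|u|\,|x^{\rm in}|<1.19$. The exponential term in Eq. (4.2) contributes positively to $\mathcal S$ and is dropped. For $10^2\le K\le10^3$ we bound the other three contributions in turn.

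1. *Quark mode.* All four terms with $j=2$ are positive, and their coefficients sum to $(u\cdot g_2)(g_2\cdot x^{\rm in})>6.99\times10^{-3}$. Restricting the average in $F$ to $z\ge1$ and using Jensen's inequality and Eq. (3.6) gives
$$F\ge\left[e^{-13.9\lambda_2}-P_{k_-}(1)\right]\int_0^1e^{-k_+\omega}dz\ge0.529\times1.92\,K^{-1/3}.$$
Here $P_{k_-}(1)<10^{-40}$. The contribution exceeds $7.1\times10^{-3}K^{-1/3}$.

2. *Electron mode.* The negative coefficients with $j=1$ sum to less than $4.1\times10^{-4}$ in modulus, and $F\le\langle I_0\rangle_{k_+}$. We use $z\mathcal K_1(z)\ge0.6$ for $z\le1$ and $\omega(z)\ge\omega(1)$ for $z\ge1$. This gives
$$I_0\le(2.38+0.023z)K^{-1/3},\qquad I_1\le(0.69+0.012z^2)K^{-1/3}.$$
By Eq. (D.1), $1-P_{k_+}(z)\le e^{-0.8(z-13)}$ for $z\ge13$. The first four moments of $z$ are thus below $14.3$, $205$, $2970$ and $43400$. Hence $\langle I_0\rangle_{k_+}\le2.71K^{-1/3}$, and this mode lowers $\mathcal S$ by less than $1.2\times10^{-3}K^{-1/3}$.

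3. *Remainder.* With the same estimates, the two terms of $\langle\Delta\rangle_{k_+}$ are below $0.024K^{-1/3}$ and $0.105K^{-1/3}$. Terms beyond quadratic order in the hyperbolic cosine add less than one percent and are included in the second number. Eq. (4.3) then gives $|u\cdot\delta x|<1.2\times10^{-3}K^{-1/3}$.

The three contributions add up to Eq. (4.4).
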